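\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\NTP}{NTP$_{2}$}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ist}{\mathrm{ist}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of symmetry of strict non-forking}
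\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and Usvyatsov proved that over an extension base in a resilient theory, strict non-forking is symmetric and agrees, for pairs, with strict independence and with witness independence. We give a short proof of their theorem. It uses neither resilience nor the chain condition, and so applies to every \NTP{} theory, which answers two of their questions. As a by-product we obtain a brief proof of the existence of witnesses, the only substantial earlier result that the argument needs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Outside simple theories, non-forking is not symmetric. Shelah \cite{Sh09} introduced a stronger relation, \emph{strict non-forking}, which asks for a global non-forking extension that is also free in the opposite direction. Chernikov and Kaplan \cite{CK} used its invariant version to show that forking equals dividing over extension bases in \NTP{} theories. Their main tool was a \emph{witness}: a single indiscernible sequence which detects every instance of dividing over its first term.

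The two sides play different roles in the definition of strict non-forking. Nevertheless, Kaplan and Usvyatsov \cite[Theorem 6.8]{KU} showed that over an extension base in a resilient theory it is equivalent to two visibly symmetric conditions, \emph{strict independence} and \emph{witness independence}. The hard part is to pass from strict non-forking to strict independence. For this they build a strict Morley sequence by Erd\H{o}s--Rado, use resilience to see that it is a witness, and combine it with the chain condition of Ben Yaacov and Chernikov \cite{BC} to obtain a chain condition for strict non-forking. The theorem of \cite{BC} rests in turn on a study of array-dividing. We know of no other proof.

They asked whether the equivalence, and symmetry in particular, holds in all \NTP{} theories \cite[Problems 10.3 and 10.6]{KU}. Whether every \NTP{} theory is resilient is listed as open in \cite[Problem 2.18]{CW}. Other questions from \cite{KU} were recently answered for monadically NIP theories by Chernikov \cite{Ch}.

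\subsection{Overview}

We replace all the steps just described by one application of the definition of \NTP{}. Let $p$ be a global strictly non-forking type. Any indiscernible sequence in the restriction of $p$ to the base has a copy made of realizations of $p$, over whatever parameters we like. Stack such copies into an array, each over the previous ones. If a formula is inconsistent along the rows, then it is inconsistent along some vertical path, and every path is a non-forking sequence. This is Lemma \ref{lem:main}.

The array comes from \cite[Lemma 3.12]{CK}. There the type is invariant, so all paths have the same type. A non-forking type need not be invariant, and the paths may then differ. Our point is that this does not matter: one bad path is enough, and it need be neither indiscernible nor a witness.

Theorem \ref{thm:main} follows in a few paragraphs. It contains all of \cite[Theorem 6.8]{KU}, with \NTP{} in place of resilience. The implication from strict non-forking to strict independence is new in its proof and in its generality. The other implications are compressed versions of arguments from \cite{Sh09,KU}, and we write them out in full.

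Beyond elementary properties of dividing, we use one earlier result, the existence of witnesses over models (Fact \ref{fac:witness}), which \cite{KU} also uses. The hard implication does not depend on it. Section \ref{sec:witness} derives it from Lemma \ref{lem:main}, without the broom lemma of \cite{CK}. A reader content to quote it may skip that section.

\section{Preliminaries}

\subsection{Notations}

We fix a complete theory $T$ with monster model $\C$. Parameter sets and tuples are small, and tuples may be infinite. Infinite sequences have order type $\omega$ unless we say otherwise. We write $a\ind_{A}b$ (resp.\ $a\ind_{A}^{d}b$) when $\tp(a/Ab)$ does not fork (resp.\ divide) over $A$. For $I=\langle a_{i}\rangle$ we put $\psi(I,z)=\{\psi(a_{i},z)\mid i<\omega\}$. When the base $A$ is understood, a \emph{copy} of $I$ is a sequence $I'\equiv_{A}I$.

A finite or infinite sequence $\langle c_{i}\rangle$ is \emph{generated} by a global type $p$ over $B$ if $c_{i}\models p|_{Bc_{<i}}$ for all $i$. Here $p$ need not be invariant. If $p$ is invariant over a model $M$, then all sequences of a given length generated by $p$ over $M$ have the same type over $M$, and the infinite ones are $M$-indiscernible. A \emph{coheir} over $M$ is a global type finitely satisfiable in $M$. Coheirs are $M$-invariant, there are boundedly many in given variables, and every type over $M$ extends to one.

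\subsection{Forking and dividing}

\begin{fact}[{\cite[1.4]{Sh80}}]\label{fac:div}
We have $c\ind_{A}^{d}b$ if and only if for every $A$-indiscernible $J$ starting with $b$, some $J'\equiv_{Ab}J$ is indiscernible over $Ac$.
\end{fact}

\begin{rem}\label{rem:trans}
If $c_{i}\ind_{A}^{d}bc_{<i}$ for all $i<n$, then $c_{<n}\ind_{A}^{d}b$. Indeed, $c_{i}\ind_{Ac_{<i}}^{d}b$ for each $i$, and we apply Fact \ref{fac:div} $n$ times.
\end{rem}

A global type $p$ is \emph{Lascar invariant} over $A$ if it contains $\varphi(x,d)\leftrightarrow\varphi(x,d')$ whenever $\varphi\in L(A)$ and $d,d'$ lie on a common $A$-indiscernible sequence. The set $A$ is an \emph{extension base} if every type over $A$ has a global extension that does not fork over $A$. It is an \emph{$\ind^{i}$-extension base} if every type over $A$ has a global extension that is Lascar invariant over $A$.

\begin{fact}[{\cite{Sh09}; see \cite[Section 2]{CK}}]\label{fac:nip}
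A global type that is Lascar invariant over $A$ does not fork over $A$. In a dependent theory the converse holds too.
\end{fact}

The theory $T$ is \emph{\NTP{}} if for every formula $\psi(x,z)$, every $k<\omega$ and every array $\langle c_{i,j}\mid i,j<\omega\rangle$ whose rows $\{\psi(c_{i,j},z)\mid j<\omega\}$ are all $k$-inconsistent, there is $\eta\colon\omega\to\omega$ such that $\{\psi(c_{i,\eta(i)},z)\mid i<\omega\}$ is inconsistent. We may allow parameters in $\psi$, by appending them to each $c_{i,j}$. Dependent theories and resilient theories are \NTP{} \cite{BC}; we need nothing else about resilience.

\section{Basic notions}

\begin{defn}
A global type $p$ \emph{does not co-divide} over $A$ if $B\ind_{A}^{d}c$ whenever $B\supseteq A$ and $c\models p|_{B}$.

We write $a\ind_{A}^{\st}b$ if $\tp(a/Ab)$ has a global extension which neither forks nor co-divides over $A$. We write $a\ind_{A}^{\ist}b$ if it has a global extension which is Lascar invariant over $A$ and does not co-divide over $A$.
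\end{defn}

The term ``co-divide'' is from \cite{Us}. A global $p\supseteq\tp(a/A)$ does not co-divide over $A$ exactly when it contains no formula $\psi(x,d)$ such that $\psi(x,z)\in L(A)$ and $\psi(a,z)$ divides over $A$.

\begin{defn}[\cite{KU}]
Fix a set $A$ and tuples $a,b$.
\begin{enumerate}
\item An $A$-indiscernible sequence $I$ starting with $a$ is a \emph{witness} over $A$ if $\psi(I,z)$ is inconsistent whenever $\psi\in L(A)$ and $\psi(a,z)$ divides over $A$.
\item The pair $a,b$ is \emph{strictly independent} over $A$ if for all $A$-indiscernible $I,J$ starting with $a,b$ respectively, there are $I'\equiv_{Aa}I$ and $J'\equiv_{Ab}J$ that are mutually indiscernible over $A$.
\item The pair $a,b$ is \emph{witness independent} over $A$ if $a$ and $b$ start witnesses over $A$ that are mutually indiscernible over $A$.
\end{enumerate}
\end{defn}

Allowing arbitrary infinite indiscernible sequences through $a$ and $b$ in (2), as \cite{KU} does, gives the same notion: stretch the sequences and apply an automorphism. The next claim is the usual way of checking (2); compare \cite[Claim 3.10]{KU}.

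\begin{claim}\label{cla:grid}
Let $I,J$ be $A$-indiscernible sequences starting with $a,b$. Suppose that they have copies $\langle a_{i}'\rangle$, $\langle b_{j}'\rangle$ with $a_{i}'b_{j}'\equiv_{A}ab$ for all $i,j$. Then there are $I'\equiv_{Aa}I$ and $J'\equiv_{Ab}J$ that are mutually indiscernible over $A$.
\end{claim}

\begin{proof}
By Ramsey and compactness, replace the first copy by a sequence which is indiscernible over $A$ and the second copy, keeping its EM-type over this set. Then treat the second copy in the same way, over $A$ and the new first one. The second step preserves what the first achieved, and both steps preserve the hypothesis. Finally, move the two initial terms to $ab$ by an automorphism over $A$.
\end{proof}

\begin{fact}[\cite{CK}]\label{fac:witness}
($T$ \NTP{}) Over a model, every tuple starts a witness.
\end{fact}

A proof is given in Section \ref{sec:witness}. The passage to extension bases is standard (see \cite[Section 2]{BC}).

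\begin{cor}\label{cor:base}
($T$ \NTP{}) Over an extension base $A$, every tuple starts a witness, and forking equals dividing.
\end{cor}

\begin{proof}
Given $a$, choose a model $M\supseteq A$ with $M\ind_{A}a$. By Fact \ref{fac:div}, a formula $\psi(a,z)$ which divides over $A$ divides over $M$. So a witness over $M$ starting with $a$ is a witness over $A$.

Suppose that $\psi(a,z)\vdash\bigvee_{l<m}\psi_{l}(d,z)$, where each $\psi_{l}(d,z)$ divides over $A$. Let $\langle a_{i}d_{i}\rangle$ be a witness starting with $ad$. No tuple satisfies $\psi_{l}(d_{i},z)$ for infinitely many $i$. Hence $\{\psi(a_{i},z)\mid i<\omega\}$ is inconsistent.
\end{proof}

\section{The main lemma}

\begin{defn}
Let $I$ be an $A$-indiscernible sequence. A global type $p$ \emph{carries} $I$ over $A$ if for every $B\supseteq A$, some copy of $I$ consists of realizations of $p|_{B}$.
\end{defn}

\begin{claim}\label{cla:carry}
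If a global type $p\supseteq\tp(a/A)$ does not co-divide over $A$, then it carries every $A$-indiscernible sequence $I$ starting with $a$.
\end{claim}

\begin{proof}
Let $B\supseteq A$ and $c\models p|_{B}$. Some copy of $I$ starts with $c$. Since $B\ind_{A}^{d}c$, Fact \ref{fac:div} lets us take it to be $B$-indiscernible. All its terms then realize $\tp(c/B)=p|_{B}$.
\end{proof}

\begin{lem}[The main lemma]\label{lem:main}
($T$ \NTP{}) Suppose that $p$ carries $I$ over $A$, that $\psi\in L(A)$, and that $\psi(I,z)$ is inconsistent. Then for every $B\supseteq A$ there is a finite sequence $c_{<n}$, generated by $p$ over $B$, such that $\{\psi(c_{i},z)\mid i<n\}$ is inconsistent.
\end{lem}

\begin{proof}
By indiscernibility, $\psi(I,z)$ is $k$-inconsistent for some $k$. For $i<\omega$, choose inductively a copy $I_{i}$ of $I$ consisting of realizations of $p|_{BI_{<i}}$. Each $\psi(I_{i},z)$ is $k$-inconsistent. By \NTP{} there are $c_{i}\in I_{i}$ such that $\{\psi(c_{i},z)\mid i<\omega\}$ is inconsistent. As $c_{i}\models p|_{Bc_{<i}}$ for all $i$, a long enough initial segment is as required.
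\end{proof}

\section{Symmetry of strict non-forking}

\begin{thm}\label{thm:main}
For tuples $a,b$ and a set $A$, consider the following statements.
\begin{enumerate}
\item $a\ind_{A}^{\st}b$.
\item $a\ind_{A}^{\ist}b$.
\item The pair $a,b$ is strictly independent over $A$.
\item The pair $a,b$ is witness independent over $A$.
\item $b\ind_{A}^{\st}a$.
\end{enumerate}
In every theory, (2) implies (3).

If $T$ is \NTP{}, then (1) implies (3). If moreover $A$ is an extension base, then (1), (3), (4) and (5) are equivalent.

If $T$ is dependent and $A$ is an extension base, then all five are equivalent.
\end{thm}

Resilient theories are \NTP{}, and $\ind^{i}$-extension bases are extension bases by Fact \ref{fac:nip}. So this includes every clause of \cite[Theorem 6.8]{KU}.

\begin{proof}
In the first two steps, $I=\langle a_{i}\rangle$ and $J=\langle b_{j}\rangle$ are arbitrary $A$-indiscernible sequences starting with $a$ and $b$, and we verify the hypothesis of Claim \ref{cla:grid}.

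\medskip
(2) $\Rightarrow$ (3), for any $T$ and $A$. Let $p$ be a global type given by (2). By Claim \ref{cla:carry}, some copy $\langle a_{i}'\rangle$ of $I$ consists of realizations of $p|_{AJ}$. Lascar invariance gives $a_{i}'b_{j}\equiv_{A}a_{i}'b\equiv_{A}ab$ for all $i,j$.

\medskip
(1) $\Rightarrow$ (3), for $T$ \NTP{} and any $A$. Let $p$ be a global type given by (1). Let $\Sigma(x,\bar{y})$ be the partial type over $A$ which says that $\bar{y}=\langle y_{j}\rangle$ is a copy of $J$ and that $xy_{j}\equiv_{A}ab$ for all $j$. It suffices to show that $\bigcup_{i}\Sigma(a_{i},\bar{y})$ is consistent.

Suppose not. Then $\psi(I,\bar{y})$ is inconsistent for some finite conjunction $\psi$ of formulas from $\Sigma$. By Claim \ref{cla:carry} and Lemma \ref{lem:main}, there is a sequence $c_{<n}$ generated by $p$ over $Ab$ such that $\{\psi(c_{i},\bar{y})\mid i<n\}$ is inconsistent. Since $p$ does not fork over $A$, Remark \ref{rem:trans} gives $c_{<n}\ind_{A}^{d}b$. Hence some $J'=\langle b_{j}'\rangle\equiv_{Ab}J$ is indiscernible over $Ac_{<n}$. Now
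\[
c_{i}b_{j}'\equiv_{A}c_{i}b\equiv_{A}ab\qquad(i<n,\ j<\omega),
\]
so $J'$ realizes $\Sigma(c_{i},\bar{y})$ for every $i<n$. This is a contradiction.

\medskip
From now on $T$ is \NTP{} and $A$ is an extension base.

\medskip
(3) $\Rightarrow$ (4). By Corollary \ref{cor:base}, $a$ and $b$ start witnesses. Apply (3) to them, noting that a copy of a witness is a witness.

\medskip
(4) $\Rightarrow$ (1). This step follows \cite[Observation 4.4 and Lemma 4.5]{KU}. Let $I,J$ be mutually indiscernible witnesses starting with $a,b$. If $\varphi\in L(A)$ and $I$ satisfies $\varphi(\bar{x},b)$, then $I$ realizes $\varphi(\bar{x},J)$, so $\varphi(\bar{x},b)$ does not divide over $A$. By Corollary \ref{cor:base}, $\tp(I/Ab)$ has a global extension $P(x_{0},x_{1},\ldots)$ which does not fork over $A$. Fix a non-principal ultrafilter $\mathcal{U}$ on $\omega$ and put
\[
p(x)=\bigl\{\theta(x)\in L(\C)\bigm|\{i\mid\theta(x_{i})\in P\}\in\mathcal{U}\bigr\}.
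\]
This global type extends $\tp(a/Ab)$, because $I$ is $Ab$-indiscernible. It does not fork over $A$, because $P$ does not. Suppose that $\psi(x,d)\in p$, with $\psi\in L(A)$. Then $\psi(x_{i},d)\in P$ for infinitely many $i$. Since $P$ extends $\tp(I/A)$ and $I$ is indiscernible, $\psi(I,z)$ is consistent. As $I$ is a witness, $\psi(a,z)$ does not divide over $A$. So $p$ does not co-divide over $A$, and (1) holds.

\medskip
Thus (1), (3) and (4) are equivalent. Condition (3) is symmetric in $a$ and $b$, so they are equivalent to (5). Finally, in a dependent theory (1) and (2) coincide by Fact \ref{fac:nip}.
\end{proof}

\begin{cor}
($T$ \NTP{}) Strict non-forking over $A$ is symmetric if and only if $A$ is an extension base.
\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:main}. For the other, if $a$ is the empty tuple then $a\ind_{A}^{\st}b$ for every $b$, while $b\ind_{A}^{\st}a$ implies that $\tp(b/A)$ does not fork over $A$.
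\end{proof}

\section{On the existence of witnesses}\label{sec:witness}

Here we prove Fact \ref{fac:witness}, using only Claim \ref{cla:carry} and Lemma \ref{lem:main} from the last three sections. Throughout, $T$ is \NTP{}, $M$ is a model, and dividing is over $M$. The outline is that of \cite[Lemma 3.12, Proposition 3.7 and Lemma 3.14]{CK}. The difference lies in Lemma \ref{lem:max}, which does the work of the broom lemma and of Adler's simplification of it \cite{Ad}.

\begin{lem}\label{lem:coheir}
If $\varphi(b,z)$ divides, where $\varphi\in L(M)$, then there are a coheir $q\supseteq\tp(b/M)$ and a finite sequence $e_{<n}$ generated by $q$ over $M$ such that $\{\varphi(e_{i},z)\mid i<n\}$ is inconsistent.
\end{lem}

\begin{proof}
Take an $M$-indiscernible sequence along which $\varphi(b,z)$ divides, of regular length greater than the number of coheirs extending $\tp(b/M)$. Extend its type over $M$ to a coheir $Q$. The restrictions of $Q$ to the individual terms are coheirs, so infinitely many of them equal the same $q$. Realizing $Q$ over a given $B\supseteq M$ shows that $q$ carries a subsequence of order type $\omega$. Apply Lemma \ref{lem:main}.
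\end{proof}

\begin{lem}\label{lem:max}
A consistent $\Aut(\C/M)$-invariant set $\pi(z)$ of formulas over $\C$ does not imply a finite disjunction of dividing formulas.
\end{lem}

\begin{proof}
By Zorn's lemma we may assume that $\pi$ is maximal among consistent invariant sets. It suffices to show that if $\varphi\in L(M)$ and $\varphi(b,z)$ is consistent with $\pi$, then $\varphi(b,z)$ does not divide. The set $\pi\cup\{\neg\varphi(b',z)\mid b'\equiv_{M}b\}$ is invariant and larger than $\pi$, hence inconsistent. So
\[
\pi\vdash\bigvee_{l<m}\varphi(b_{l},z)\qquad\text{for some }b_{0},\ldots,b_{m-1}\models\tp(b/M).
\]
Let $q\supseteq\tp(b/M)$ be any coheir. We show by induction on $n$ that $\pi\cup\{\varphi(e_{i},z)\mid i<n\}$ is consistent when $e_{<n}$ is generated by $q$ over $M$. By Lemma \ref{lem:coheir} this is enough. Since $\pi$ and $q$ are invariant, the statement does not depend on the choice of $e_{<n}$.

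The case $n=0$ is clear. Given the statement for $n$, generate $e_{<n}$ by $q$ over $Mb_{<m}$. The set $\pi\cup\{\varphi(e_{i},z)\mid i<n\}$ remains consistent after adding $\varphi(b_{l},z)$ for some $l<m$. The sequence $b_{l},e_{0},\ldots,e_{n-1}$ is generated by $q$ over $M$, which proves the statement for $n+1$.
\end{proof}

\begin{rem}
A maximal $\pi$ corresponds to a minimal subflow of $S_{z}(\C)$. Pillay and Stonestrom \cite[Section 3.1]{PS} deduce from the equality of forking and dividing that minimal subflows consist of non-forking types. Here the reasoning runs the other way.
\end{rem}

\begin{proof}[Proof of Fact \ref{fac:witness}]
Given $a$, we first find a coheir $p\supseteq\tp(a/M)$ which does not co-divide over $M$. If there is none, then by compactness
\[
\tp(a/M)\vdash\theta(x,d)\vee\bigvee_{l<m}\psi_{l}(x,d),
\]
where $\theta,\psi_{l}\in L(M)$, the formula $\theta(x,d)$ has no solution in $M$, and each $\psi_{l}(a,z)$ divides. Consider the invariant set
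\[
\pi(z)=\Bigl\{\bigvee_{l<m}\psi_{l}(a',z)\Bigm|a'\equiv_{M}a\Bigr\}.
\]
A finite part of $\pi$ involves conjugates $a_{1}',\ldots,a_{r}'$ of $a$. After moving them by an automorphism over $M$, we may assume that $\tp(a_{1}'\ldots a_{r}'/Md)$ is finitely satisfiable in $M$. Then each $\theta(a_{i}',d)$ fails, so $d$ realizes this finite part. Hence $\pi$ is consistent, contradicting Lemma \ref{lem:max}.

Now let $I=\langle a_{i}\rangle$ be generated by $p$ over $M$, with $a_{0}=a$. Suppose that $\psi\in L(M)$ and $\psi(a,z)$ divides. By Claim \ref{cla:carry} and Lemma \ref{lem:main}, $\{\psi(c_{i},z)\mid i<n\}$ is inconsistent for some $c_{<n}$ generated by $p$ over $M$. Since $c_{<n}\equiv_{M}a_{<n}$, the set $\psi(I,z)$ is inconsistent. So $I$ is a witness.
\end{proof}

\section{Problems}

Our argument does not address the following questions.

\begin{problem}
Is there a theory, necessarily with TP$_{2}$, in which $a\ind_{M}^{\st}b$ holds for some model $M$ although the pair $a,b$ is not strictly independent over $M$?
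\end{problem}

\begin{problem}[{\cite[Problem 10.1]{KU}}]
In a dependent theory, do $a\ind_{M}b$ and $b\ind_{M}a$ together imply $a\ind_{M}^{\st}b$? The answer is positive in the monadically NIP case \cite{Ch}.
\end{problem}

\end{document}
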